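\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ss}{\mathbb S}
\newcommand{\Hr}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathrm g}
\newcommand{\h}{\mathrm h}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
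\numberwithin{equation}{section}

\title[The range of nonuniqueness for constant $Q$-curvature]{The range of nonuniqueness for complete conformal metrics with constant $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a continuum of pairwise nonhomothetic complete conformal metrics with constant positive $Q$-curvature on products of a closed manifold and a nonpositively curved symmetric space, including products with negative scalar curvature. We then prove that $\Ss^n\setminus\Ss^k$, $n\geq5$, $k\leq n-2$, has a complete conformally round metric with constant positive $Q$-curvature if and only if $k\leq(n-4)/2$ or $k>n/2$, and that it then has a continuum of them. This answers a question of Bettiol, Piccione, and Sire. Periodic solutions are shown to be unique if $(n-4)/2\leq k\leq(n-2)/2$. In spite of Mostow rigidity, they form a continuum if $k=n/2$, and for infinitely many pairs with $k>n/2$.
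\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold $(M,\g)$ of dimension $n\geq5$, with Laplacian $\Delta_\g=-\div_\g\nabla$, Branson's $Q$-curvature is the function
\begin{equation}\label{eq:Q}
Q_\g=\tfrac{1}{2(n-1)}\Delta_\g\scal_\g-\tfrac{2}{(n-2)^2}\|\Ric_\g\|^2+\tfrac{n^3-4n^2+16n-16}{8(n-1)^2(n-2)^2}\scal_\g^2.
\end{equation}
This paper concerns the number of complete metrics with constant $Q$-curvature in a conformal class on a noncompact manifold. Metrics are counted up to \emph{homothety}, that is, up to diffeomorphisms and constant factors, and are called \emph{periodic} if they descend to a compact quotient. By a \emph{continuum} we mean a set with the cardinality of $\R$.

Bettiol, Piccione, and Sire \cite[Thm.~B]{BPS} found infinitely many periodic solutions on $C\times N$, where $C$ is closed with constant scalar curvature and $N$ is a symmetric space of noncompact or Euclidean type, provided that $\scal\geq0$, $Q\geq0$, and $Q\not\equiv0$. Since the round $\Ss^n\setminus\Ss^k$ is conformal to $\Ss^{n-k-1}\times\Hr^{k+1}$, they obtained infinitely many complete metrics with constant positive $Q$-curvature on it for $k<\frac{n-4}2$, see \cite[Cor.~C]{BPS}. They asked whether this range of nonuniqueness is maximal.

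The later results known to us stay within that range. Andrade, Case, Piccione, and Wei \cite{ACPW} extended the method to other conformal invariants, and proved that countably many of the lifted metrics are nonhomothetic in the above sense. Frank and K\"onig \cite{FK} classified the solutions with $k=0$, and Hyder and Sire \cite{HS} constructed infinite-dimensional families singular along submanifolds of dimension $0<k<\frac{n-4}2$. Restrictions on the dimension of the singular set are known under a sign condition on the scalar curvature \cite{CHY,MQ}, or assuming an asymptotic expansion \cite{GMS}. In a different direction, continua of solutions exist on $\Hr^n$ and on Poincar\'e--Einstein manifolds, by Grunau, Ould Ahmedou, and Reichel \cite{GOR} and Li \cite{Li}.

Our first result produces a continuum of solutions on every product covered by \cite[Thm.~B]{BPS}, and needs no sign on the scalar curvature when $Q$ is constant.

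\begin{mainthm}\label{thm:A}
Let $(C,\g)$ be a closed connected manifold, possibly a point, and let $(N,\h)$ be a simply-connected symmetric space of nonpositive curvature and positive dimension. Suppose that $(C\times N,\g\oplus\h)$ has dimension $\geq5$ and satisfies one of:
\begin{enumerate}[\rm (H1)]
\item $\scal$ is a constant, of any sign, and $Q$ is a positive constant;
\item $\scal\geq0$, $Q\geq0$, and $Q\not\equiv0$.
\end{enumerate}
Then $[\g\oplus\h]$ contains a continuum of pairwise nonhomothetic metrics with constant positive $Q$-curvature that are bi-Lipschitz to $\g\oplus\h$, hence complete. If $N$ has a Euclidean factor, they can be taken to be periodic.
\end{mainthm}

For instance, (H1) holds on $\Sigma^m\times\R^d$ if $\Sigma$ is a closed hyperbolic manifold, $m\geq3$, and $m+d\geq5$. It also holds on all irreducible symmetric spaces of noncompact type and dimension $\geq5$.

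Our second result determines the exact range in which \cite[Cor.~C]{BPS} holds. Nothing is assumed about the scalar curvature or the behavior near $\Ss^k$.

\begin{mainthm}\label{thm:B}
Let $n\geq5$ and $0\leq k\leq n-2$, and consider complete metrics on $\Ss^n\setminus\Ss^k$ conformal to the round metric.
\begin{enumerate}[\rm (i)]
\item If $k\leq\frac{n-4}2$ or $k>\frac n2$, there is a continuum of pairwise nonhomothetic ones with constant positive $Q$-curvature.
\item If $\frac{n-4}2<k\leq\frac n2$, there is none with $\inf Q>0$, but there is a continuum of pairwise nonhomothetic ones with $Q\equiv0$.
\end{enumerate}
\end{mainthm}

Thus the range $k<\frac{n-4}2$ is not maximal. The question can also be read as one about periodic solutions. In that case, nonuniqueness does stop at $k=\frac{n-4}2$, but it reappears for larger $k$.

\begin{mainthm}\label{thm:C}
Consider periodic conformally round metrics with constant $Q$-curvature on $\Ss^n\setminus\Ss^k$, $n\geq5$.
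\begin{enumerate}[\rm (i)]
\item If $\frac{n-4}2\leq k\leq\frac{n-2}2$, they are the constant multiples of the product metric.
\item If $k=\frac n2$, there is a continuum of pairwise nonhomothetic ones, with $Q=0$.
\item If $n$ is odd, $j=2k-n>0$, and $n>(j+3)(j+6)$, there is a continuum of pairwise nonhomothetic ones, with $Q>0$. The same holds for a subset of density one of the pairs $(n,k)$ with $n$ odd and $\frac12<\frac kn<2-\sqrt2$.
\end{enumerate}
\end{mainthm}

For example, (iii) applies to $k=\frac{n+1}2$ for all odd $n\geq29$. The periodic picture remains incomplete: we do not decide the case $k=\frac{n-1}2$, nor the pairs with $k>\frac n2$ that are resonant in the sense of Definition~\ref{def:nonres}.

\subsection{About the proofs}
Theorem~\ref{thm:A} depends on the rank of the factors of $N$. A flat or higher rank factor carries a harmonic function with unit gradient, along which we find solutions of Delaunay type. On a rank one factor, we perturb an invariant solution by a decaying Jacobi field, in the spirit of Mazzeo and Smale \cite{MS} and Li \cite{Li}. Nonexistence in Theorem~\ref{thm:B} comes from exponential decay of spherical means. At $k=\frac{n-4}2$ the decay can be polynomial, which preserves completeness; compare Pacard \cite{Pacard} for the Yamabe problem.

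Bettiol, Piccione, and Santoro \cite{BPSa} obtained bifurcation for the Yamabe problem on $\Ss^n\setminus\Ss^1$ by deforming a hyperbolic surface. Mostow rigidity rules this out for $k\geq2$. To prove Theorem~\ref{thm:C}(iii), we keep the hyperbolic manifold fixed and vary the holonomy of a flat sphere bundle over it. This is the only part of the paper that uses the theorem of Bergeron and Clozel \cite{BC} on the spectra of congruence manifolds.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and explains how homothety classes are counted. Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are proved in Sections~\ref{sec:products}, \ref{sec:singular}, and \ref{sec:periodic}, respectively. The numerical conditions in Theorem~\ref{thm:C}(iii) are treated in Appendix~\ref{app}.

\section{Preliminaries on conformal classes of products}\label{sec:prelim}

\subsection{The equation}
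Set $p=\frac{n+4}{n-4}$ and $c_n=\frac{n^2-4n+8}{2(n-1)(n-2)}$. The Paneitz operator of a background metric $\g_0$ is
\begin{equation}\label{eq:P}
Pu=\Delta^2u+\tfrac4{n-2}\div(\Ric\nabla u)-c_n\div(\scal\nabla u)+\tfrac{n-4}2Qu,
\end{equation}
and the metric $\g_u=u^{\frac4{n-4}}\g_0$ satisfies $Pu=\frac{n-4}2Q_{\g_u}u^p$. Up to scaling, $\g_u$ therefore has constant positive $Q$-curvature exactly when
\begin{equation}\label{eq:main}
Pu=u^p,\qquad u>0.
\end{equation}
In estimates, $c$ and $K$ denote positive constants that may change from line to line.

\subsection{Counting homothety classes}
Let $\g_0=\g\oplus\h$ on $M=C\times N$, with $C$ and $N$ as in the first sentence of Theorem~\ref{thm:A}. We say that $u$ and $\tilde u$ are \emph{congruent} if $\tilde u=c\,u\circ\Phi$, with $c>0$ and $\Phi\in\Iso_0(C)\times\Iso_0(N)$. If $\g_u$ and $\g_{\tilde u}$ have the same nonzero constant $Q$-curvature, this forces $c=1$.

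\begin{lemma}\label{lem:count}
If $\g_0$ is not flat, each homothety class in $[\g_0]$ is a union of at most countably many congruence classes.
\end{lemma}

\begin{proof}
A homothety between metrics in $[\g_0]$ is a conformal diffeomorphism of $\g_0$. These form a second countable Lie group \cite[Ch.~IV, \S6]{Kob}, so it suffices to show that its identity component is $\Iso_0(C)\times\Iso_0(N)$.

By Tashiro and Miyashita \cite{TM}, a complete conformal vector field on a complete nonflat Riemannian product is Killing. If $M$ is not a nontrivial product, then $M=N$ is Einstein with $\scal<0$. The same conclusion then holds, since by Yano and Nagano \cite{YN} a complete Einstein manifold with a complete nonhomothetic conformal field is a round sphere.

Write a Killing field as $X+Y$, with $X$ tangent to $C$ and $Y$ tangent to $N$. For $\xi\in T_yN$, the Killing field $\partial_\xi X$ of $C$ equals $-\nabla^C\h(Y,\xi)$. A gradient Killing field on a closed manifold vanishes. Hence $X$ is independent of $y\in N$, and $Y$ is independent of $x\in C$.
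\end{proof}

In what follows, it thus suffices to find a continuum of congruence classes.

\subsection{The complement of a subsphere}
Set $m=n-k-1$ and identify $\Ss^n\setminus\Ss^k$ conformally with $\Ss^m\times\Hr^{k+1}$, where $\Hr^1=\R$. Write $\Delta=\Delta_\Ss+\Delta_\Hr$ and
\[
a=\tfrac{n(n-2k)}4=\tfrac{(m+1)^2-k^2}4,\qquad b=\tfrac{(n-4)(n-4-2k)}4=\tfrac{(m-3)^2-k^2}4.
\]
The Ricci eigenvalues are $m-1$ and $-k$, and $\scal=(n-1)(n-2k-2)$. Substituting in \eqref{eq:Q} and \eqref{eq:P}, the coefficients of $\Delta_\Hr$, $\Delta_\Ss$, and $1$ in $P-\Delta^2$ are $a+b$, $a+b-4$, and $ab$. That is (cf.~\cite{CM}),
\begin{equation}\label{eq:factor}
P=(\Delta+a)(\Delta+b)-4\Delta_\Ss,\qquad \tfrac{n-4}2Q=ab.
\end{equation}
By Liouville's Theorem, conformal diffeomorphisms of $\Ss^n\setminus\Ss^k$ are M\"obius maps preserving $\Ss^k$, hence isometries of $\Ss^m\times\Hr^{k+1}$. So the product metric, $\Delta_\Ss$, and $\Delta_\Hr$ descend to any quotient to which some conformal metric descends.

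On a rank one symmetric space of noncompact type, $r$ denotes the distance to a base point, and $\varphi_\lambda(r)$ is the radial solution of $\Delta\varphi=\lambda\varphi$ with $\varphi(0)=1$. On $\Hr^{k+1}$, it is nondecreasing if $\lambda\leq0$, and positive and decreasing if $0<\lambda\leq k^2/4$.

\section{Nonuniqueness on products with a symmetric space}\label{sec:products}

Write $N=N_1\times N_2$, where $N_1$ is either $\R$ or an irreducible factor of noncompact type. Let $\Delta_1$ be its Laplacian and $\kappa$ its Einstein constant. On functions that do not depend on $N_2$, formula \eqref{eq:P} becomes
\begin{equation}\label{eq:reduced}
P=\Delta_1^2+(2\Delta_C+\sigma)\Delta_1+P_C,\qquad \sigma=c_n\scal-\tfrac{4\kappa}{n-2}\in C^\infty(C),
\end{equation}
where $P_C$ is a self-adjoint operator on $C$ with leading term $\Delta_C^2$.

If $N_1=\R$, let $t$ be its coordinate. If $N_1$ has rank $\geq2$, let $A\colon N_1\to\mathfrak a$ be the Iwasawa projection and $\rho$ the half-sum of the positive roots. For a unit vector $\xi\in\mathfrak a$, the function $t=\langle A,\xi\rangle$ has unit gradient and constant Laplacian $\pm2\rho(\xi)$, see \cite[Ch.~II, \S3]{Hel}, and we choose $\xi\in\ker\rho$. In both cases, $t\colon N_1\to\R$ is onto, $|\nabla t|=1$, and $\Delta_1=-\partial_t^2$ on functions of $t$. Thus \eqref{eq:reduced} defines a self-adjoint elliptic operator on $X_L=C\times\R/L\Z$, for each $L>0$.

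\subsection{Solutions that factor through a closed manifold}
The next statement adapts the maximum principle of Gursky and Malchiodi \cite{GM} and the dual variational problem of Hang and Yang \cite{HY}. Set $p_*=\frac{2n}{n+4}$.

\begin{proposition}\label{prop:dual}
Assume {\rm (H2)}, and let $X$ be $C$ or, if $t$ is defined, $X_L$. Then $P$ is invertible on $X$, and
\[
\Theta(X)=\sup_{f\in L^{p_*}(X)\setminus\{0\}}\frac{\int_Xf\,P^{-1}f}{\|f\|_{L^{p_*}}^2}
\]
is attained at $f=u^p$, for a smooth solution $u$ of \eqref{eq:main} on $X$.
\end{proposition}

\begin{proof}
By \eqref{eq:Q}, a metric with $Q\geq0$ satisfies $\Delta\scal+K\scal^2\geq0$. If also $\scal\geq0$ and $Q\not\equiv0$, the strong maximum principle gives $\scal>0$, because $\scal\equiv0$ would imply $Q\leq0$. In particular, $\scal_{\g_0}>0$. If $\dim X=n$, then $N=\R$ and the statement is \cite[Thm.~1.4]{HY}, which applies to all closed manifolds with positive Yamabe invariant, $Q\geq0$, and $Q\not\equiv0$. So assume $\dim X<n$.

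We claim that if $u\in C^4(X)$ and $Pu\geq0$, then $u>0$ or $u\equiv0$. Set $u_s=1-s+su$, and let $s_0$ be the supremum of those $s\in[0,1]$ with $u_s>0$. For $s<s_0$, the metric $\g_{u_s}$ on $M$ has $Q\geq0$ and $Q\not\equiv0$, since $Pu_s\geq(1-s)P1$. Its scalar curvature is a function on the compact space $X$ that depends continuously on $s$, so it stays positive by the first paragraph. The transformation law of scalar curvature then gives
\[
\tfrac{4(n-1)}{n-4}\Delta u_s+\scal_{\g_0}u_s\geq0.
\]
This persists at $s=s_0$, so $u_{s_0}>0$ or $u_{s_0}\equiv0$. If $s_0<1$, the first option contradicts the definition of $s_0$, and the second contradicts $Pu_{s_0}\geq(1-s_0)P1$. The claim follows.

Hence $P$ is injective, thus invertible, and $P^{-1}$ preserves nonnegativity. Since $\frac1{p_*}-\frac1{p+1}=\frac4n<\frac4{\dim X}$, the map $P^{-1}\colon L^{p_*}\to L^{p+1}$ is compact. A weak limit $f$ of a maximizing sequence of nonnegative unit vectors is therefore a maximizer, and $P^{-1}f=\Theta(X)f^{1/p}$. The exponent is subcritical on $X$, so $f^{1/p}\in C^4$ by the usual bootstrap. It is positive by the claim, hence smooth, and a multiple of it solves \eqref{eq:main}.
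\end{proof}

\subsection{Flat and higher rank factors}

\begin{proposition}\label{prop:flat}
Assume {\rm (H1)} or {\rm (H2)}, and that $N_1$ is $\R$ or has rank $\geq2$. Then \eqref{eq:main} has a continuum of pairwise noncongruent solutions $u(x,t)$ periodic in $t$.
\end{proposition}

\begin{proof}
Assume (H1), so that $\sigma$ and $\beta=P1>0$ are constant. The function $u=\beta^{1/(p-1)}(1+v(\sqrt\lambda\,t))$ solves \eqref{eq:main} if
\[
\lambda^2v''''-\sigma\lambda v''+\beta\big(1+v-(1+v)^p\big)=0.
\]
Consider this equation on even $2\pi$-periodic functions. Its linearization at $v=0$ multiplies the $\ell$th cosine mode by $F(\ell^2\lambda)$, where $F(\lambda)=\lambda^2+\sigma\lambda-(p-1)\beta$. The polynomial $F$ has exactly one root $\lambda_*$ in $[0,\infty)$, and it is positive and simple. By the Crandall--Rabinowitz Theorem \cite{CR}, a curve of nonzero solutions issues from $(\lambda_*,0)$. Along it, the congruence invariant $\|v\|_\infty$ takes all small positive values.

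Assume (H2), and let $u_L$ be the solution on $X_L$ given by Proposition~\ref{prop:dual}. Fix $\phi\in C_c^\infty(C\times(0,1))$ with $\int\phi P\phi>0$. Testing with $f=P\phi$ shows that $\Theta(X_L)\geq c$ for all $L\geq1$. For $f$ independent of $t$, the quotient is at most $L^{-4/n}\Theta(C)$. So $u_L$ depends on $t$ for all large $L$.

Suppose that $u_L=u_{L'}\circ(\Phi_C,\Phi_N)$, and choose $x$ such that $f=u_L(x,\cdot)$ is nonconstant. Then $f\circ t=\tilde f\circ\tilde t$, where $\tilde f$ is $L'$-periodic and $\tilde t=t\circ\Phi_N$. The unit gradients of $t$ and $\tilde t$ are proportional on an open set. As both functions are analytic, $\tilde t=\pm t+\text{const}$ everywhere. Thus $f$ has periods $L$ and $L'$, so $L/L'$ is rational. Each congruence class therefore contains $u_L$ for at most countably many large $L$.
\end{proof}

\subsection{Rank one factors}

\begin{proposition}\label{prop:rankone}
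Suppose that $N_1$ is of noncompact type and rank one, and that $u_0\in C^\infty(C)$ solves \eqref{eq:main}. Then \eqref{eq:main} has a continuum of pairwise noncongruent solutions $u_0(x)+v(x,r)$ with $|v|\leq u_0/2$.
\end{proposition}

\begin{proof}
The linearization of \eqref{eq:main} at $u_0$ is $J=J(\Delta_1)$, where
\[
J(\lambda)=\lambda^2+(2\Delta_C+\sigma)\lambda+P_C-p\,u_0^{p-1}
\]
is a holomorphic family of elliptic operators on $C$. It is positive for large real $\lambda$, so the set $Z\subset\mathbb C$ where it is not invertible is discrete. Since $\int_Cu_0J(0)u_0=(1-p)\int_Cu_0^{p+1}<0$, there exist $\lambda_*>0$ and $\psi\neq0$ with $J(\lambda_*)\psi=0$.

On radial functions, $\Delta_1=-\partial_r^2-\mu(r)\partial_r$. As $r\to\infty$, the function $\mu$ tends to some $\eta>0$, its derivatives tend to $0$, and the volume density is comparable to $e^{\eta r}$. Let $W^s_\delta$ be the Hilbert space of functions $v(x,r)$ in $W^{s,2}_{\rm loc}(C\times N_1)$ such that $e^{\delta r}v\in W^{s,2}(C\times(1,\infty),\dd x\,\dd r)$. The roots of $z^2+\eta z+\lambda_*$ have negative real part, so $\varphi_{\lambda_*}$ and its derivatives decay exponentially. Fix $\delta\in(0,\eta/2)$ so small that $\psi\varphi_{\lambda_*}\in W^s_\delta$ for all $s$. Avoiding countably many values, we also arrange that $z(\eta-z)\notin Z$ whenever $\operatorname{Re}z=\delta':=\eta-\delta$.

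We claim that
\begin{equation}\label{eq:apriori}
\|w\|_{W^4_{\delta'}}\leq K\|Jw\|_{W^0_{\delta'}}\quad\text{for all }w\in W^4_{\delta'}.
\end{equation}
We argue as for operators on cylindrical ends \cite{LM}. After conjugation by $e^{\delta'r}$ and Fourier transform in $r$, the limit operator $J(-\partial_r^2-\eta\partial_r)$ on $C\times\R$ becomes $J(z(\eta-z))$, with $z=\delta'-i\zeta$. This is invertible for all $\zeta\in\R$, and equals $(\Delta_C+\zeta^2)^2$ up to terms of total order $\leq3$ in $(\nabla^C,\zeta)$. So the limit operator satisfies \eqref{eq:apriori} on $C\times\R$. Hence $J$ satisfies it for $w$ supported in $\{r\geq R\}$, if $R$ is large. A cutoff and interior estimates give \eqref{eq:apriori} for all $w$, with the extra term $K\|w\|_{L^2(r\leq R+2)}$ on the right. By Rellich's Theorem, this term can be dropped if $J$ is injective on $W^4_{\delta'}$.

Suppose $Jw=0$. As $\delta'>\eta/2$, we have $w\in W^{4,2}(C\times N_1)$. The spherical transform \cite[Ch.~IV]{Hel} turns $\Delta_1$, acting on radial $L^2$ functions, into multiplication by $\lambda$ in $L^2$ of an absolutely continuous measure. Thus $J(\lambda)\hat w(\cdot,\lambda)=0$ for almost every $\lambda$, and $w=0$ since $Z$ is discrete. This proves \eqref{eq:apriori}.

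The $L^2(C\times N_1)$ pairing identifies $W^0_\delta$ with the dual of $W^0_{\delta'}$, and $J$ is symmetric. By \eqref{eq:apriori} and the Hahn--Banach Theorem, $Jv=f$ has a weak solution $v\in W^0_\delta$ for every $f\in W^0_\delta$. Interior estimates on the pieces $C\times[R,R+1]$ then show that $J\colon W^{s+4}_\delta\to W^s_\delta$ is onto.

Take $s>n$. As $\delta>0$, the space $W^s_\delta$ is a Banach algebra of bounded functions. Hence $v\mapsto P(u_0+v)-(u_0+v)^p$ is a smooth map from a neighborhood of $0$ in $W^{s+4}_\delta$ to $W^s_\delta$. Its differential at $0$ is onto and annihilates $\psi\varphi_{\lambda_*}$. By the Implicit Function Theorem, its zero set contains a nonconstant curve through $0$, along which $\|v\|_\infty$ takes all small positive values. Finally, if $u_0+v=(u_0+\tilde v)\circ\Phi$ is a congruence, letting $r\to\infty$ gives $u_0=u_0\circ\Phi$, and so $\|v\|_\infty=\|\tilde v\|_\infty$.
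\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A solution $u_0\in C^\infty(C)$ exists: it is a constant under (H1), and is given by Proposition~\ref{prop:dual} under (H2). Thus Proposition~\ref{prop:flat} or \ref{prop:rankone} applies. The resulting solutions lie between two positive constants, and represent a continuum of homothety classes by Lemma~\ref{lem:count}. If $N$ has a Euclidean factor, take $N_1=\R$. The solutions then descend to $X_L\times N_2/\Gamma$, where $N_2/\Gamma$ is a compact quotient \cite{Borel}.
\end{proof}

\section{The singular problem on spheres}\label{sec:singular}

In this section, $k\geq1$, $S(r)=\sinh^kr$, and $DU=-S^{-1}(SU')'$ is the radial Laplacian of $\Hr^{k+1}$.

\subsection{Nonexistence}

\begin{proposition}\label{prop:nonex}
If $\frac{n-4}2<k\leq\frac n2$, and $u>0$ is a smooth function on $\Ss^m\times\Hr^{k+1}$ with $Pu\geq u^p$, then $\g_u$ is incomplete.
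\end{proposition}

\begin{proof}
Here $a\geq0>b$. Let $\langle\cdot\rangle(r)$ be the mean over the product of $\Ss^m$ and the sphere of radius $r$ in $\Hr^{k+1}$. Set $U=\langle u\rangle$, $F=\langle Pu\rangle$, and $W=(D+b)U$. By \eqref{eq:factor} and Jensen's inequality,
\[
(D+a)W=F\geq\langle u^p\rangle\geq U^p.
\]

We start with a test function estimate of the type used in \cite{MP}. Take $\chi\geq0$ supported in $(-1,1)$ and positive on $[-\frac12,\frac12]$, with $\int\chi=1$ and $|\chi^{(i)}|\leq K\chi^{1/p}$ for $0\leq i\leq4$. A multiple of a high power of a bump function will do. For $R\geq2$, let $\chi_R=\chi(\cdot-R)$ and $I(R)=\int F\chi_R\,\dd r$. The coefficients of $D$ and their derivatives are bounded on $[1,\infty)$, so integration by parts and H\"older's inequality give
\begin{equation}\label{eq:test}
I(R)+\Big|\int W\chi_R\,\dd r\Big|\leq K\int U\chi_R^{1/p}\,\dd r\leq K\,I(R)^{1/p}.
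\end{equation}
Hence both terms on the left are bounded independently of $R$.

Next we show that $W\geq0$. With $\varphi=\varphi_{-a}$, we have $\big(S(W'\varphi-W\varphi')\big)'=-S\varphi F\leq0$, so $W/\varphi$ is nonincreasing. Suppose $W(r_0)<0$ for some $r_0>0$. Since $\varphi$ is nondecreasing, $W'(r_0)\leq0$ and $W\leq W(r_0)$ on $[r_0,\infty)$. By \eqref{eq:test}, $I(R)\geq c$ for all large $R$. Moreover, $DW=F-aW\geq F$ on $[r_0,\infty)$, so for large $r$,
\[
-W'(r)\geq\frac1{S(r)}\int_{r_0}^rSF\geq c\,I(r-1)\geq c.
\]
Thus $W\to-\infty$, contradicting the boundedness in \eqref{eq:test}.

We conclude that $DU\geq|b|U$. So $U$ is decreasing and, for $r\geq1$,
\[
-U'(r)\geq|b|\,U(r)\frac1{S(r)}\int_0^rS\geq c\,U(r).
\]
Hence $U$ decays exponentially, and so does $I$, by the first inequality in \eqref{eq:test}. By H\"older's inequality,
\[
\int_{R-1/2}^{R+1/2}\big\langle u^{\frac2{n-4}}\big\rangle\,\dd r\leq\Big(\int_{R-1/2}^{R+1/2}\langle u^p\rangle\,\dd r\Big)^{\frac2{n+4}}\leq K\,I(R)^{\frac2{n+4}}\leq Ke^{-cR}.
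\]
Summing over integers $R\geq2$, the mean $\g_u$-length of the radial rays is finite. So some divergent curve has finite length.
\end{proof}

\subsection{The borderline dimension}

\begin{proposition}\label{prop:border}
If $k=\frac{n-4}2$, then for each small $\tau>0$ there is a solution $U(r)$ of \eqref{eq:main} such that $\max U=\tau$ and $\g_U$ is complete.
\end{proposition}

\begin{proof}
Here $a=n$ and $b=0$, so the equation is $(D+n)DU=U^p$. Let $\mathcal K$ be the set of continuous functions $U$ on $[0,\infty)$ such that $U(0)=\tau$, $U$ is nonincreasing, and $e^{r/(2p)}U$ is nondecreasing. It is convex, and compact for locally uniform convergence. Its elements are positive and satisfy $U(s)^p\leq e^{|r-s|/2}U(r)^p$.

The operator $G=(\Delta_\Hr+n)^{-1}$ has a positive integrable kernel. For $y\in\Hr^{k+1}$, the function $f_y=\cosh\dist(y,\cdot)$ satisfies $(\Delta_\Hr+n)f_y=(n-k-1)f_y\geq2f_y$. If $U\in\mathcal K$, then $U^p\leq2U(y)^pf_y$, so the maximum principle gives $G(U^p)\leq U(y)^pf_y$. Evaluating at $y$, we get $0<G(U^p)\leq U^p$. Since $S(s)\leq e^{s-r}S(r)$ for $s\leq r$,
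\[
0\leq Z_U(r):=\frac1{S(r)}\int_0^rS\,G(U^p)\leq U(r)^p\int_0^re^{(s-r)/2}\,\dd s\leq2U(r)^p.
\]
If $2\tau^{p-1}\leq\frac1{2p}$, it follows that
\[
U\longmapsto\tau\exp\Big(-\int_0^r Z_U/U\Big)
\]
maps $\mathcal K$ to itself. It is continuous by dominated convergence, so it has a fixed point $U$ by the Schauder--Tychonoff Theorem. Then $U'=-Z_U$, hence $DU=G(U^p)$, and $U$ is a smooth solution by elliptic regularity. From $-U'\leq2U^p$ we obtain
\[
U^{\frac2{n-4}}=U^{\frac{p-1}4}\geq\big(\tau^{1-p}+2(p-1)r\big)^{-1/4}.
\]
The right side is not integrable on $[0,\infty)$, so $\g_U$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $k<\frac{n-4}2$ or $k>\frac n2$, then $ab>0$, and Theorem~\ref{thm:A} applies under (H1). If $k=\frac{n-4}2$, the solutions in Proposition~\ref{prop:border} have distinct maxima, so they are pairwise noncongruent. This proves (i).

If $\frac{n-4}2<k\leq\frac n2$, a metric with $\inf Q>0$ can be scaled so that $Pu\geq u^p$, and Proposition~\ref{prop:nonex} applies. Moreover, $-a\leq0<-b\leq k^2/4$, so the functions $\varphi_{-a}+s\varphi_{-b}$, $s>0$, are greater than $1$ and lie in the kernel of $P$. A congruence between two of them must match the two eigenfunctions separately. Since $\min\varphi_{-a}=\max\varphi_{-b}=1$, it preserves $s$. Lemma~\ref{lem:count} now gives (ii).
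\end{proof}

\section{Periodic solutions via flat sphere bundles}\label{sec:periodic}

\subsection{The middle dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:C}\,{\rm (i)} and {\rm (ii)}]
In case (i), we have $ab\leq0$, $m>2$, and $a+b=\frac12(n-2)(n-2-2k)+2\geq2$. On a compact quotient, $\Delta_\Ss$ and $\Delta_\Hr$ are nonnegative and commute, and the nonzero eigenvalues of $\Delta_\Ss$ are at least $m$. So $\Delta^2\geq m\Delta_\Ss$, and \eqref{eq:factor} gives
\[
P-ab\geq(a+b)\Delta_\Hr+(m+a+b-4)\Delta_\Ss\geq\Delta.
\]
If $Pu=\Lambda u^p$ with $u>0$, then $ab\int u=\Lambda\int u^p$, so after scaling $u$ we may assume $\Lambda=ab$. As $P-ab$ annihilates constants,
\[
\int|\nabla u|^2\leq\int(u-1)(P-ab)u=ab\int(u-1)(u^p-u)\leq0.
\]
Thus $u$ is constant.

In case (ii), $a=0$ and $b=4-n$. The function $x_1x_2$ on $\Ss^m\subset\R^{m+1}$ has eigenvalue $2(m+1)=n$, so $P(1+s\,x_1x_2)=0$ by \eqref{eq:factor}. For $0\leq s<2$, these functions are positive and descend to $\Ss^m\times\Sigma$ for any closed hyperbolic $\Sigma^{k+1}$. They have distinct ratios $\max u/\min u$, so they are pairwise noncongruent.
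\end{proof}

\subsection{Congruence manifolds and walls}
From now on, $k>\frac n2$. Realize $\Hr^{k+1}$ as a sheet of the hyperboloid of the form
\[
\langle v,v\rangle=-\sqrt2\,v_0^2+v_1^2+\dots+v_{k+1}^2,
\]
and let $\mathcal O=\Z[\sqrt2]$. The Galois conjugate form is positive-definite. Hence there are no nonzero isotropic vectors in $\mathcal O^{k+2}$, and the isometries of $\Hr^{k+1}$ with entries in $\mathcal O$ form a cocompact lattice $\Gamma_{\mathcal O}$. We use the following special case of a theorem of Bergeron and Clozel \cite[\S1]{BC}.\footnote{Their proof rests on Arthur's endoscopic classification. The last input that this classification assumed, the twisted weighted fundamental lemma, is the subject of the recent preprint \cite{HD}.}

\begin{theorem}[Bergeron--Clozel]\label{thm:BC}
If $\Gamma\subset\Gamma_{\mathcal O}$ is a torsion-free congruence subgroup, then the Laplace spectrum of $\Hr^{k+1}/\Gamma$ is contained in
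\[
\mathcal A_k=\big\{i(k-i):i\in\Z,\ 0\leq i<\tfrac k2\big\}\cup\big[\tfrac{k^2-1}4,\infty\big).
\]
\end{theorem}

For spacelike $v$, let $\Pi_v=v^\perp\cap\Hr^{k+1}$. The next lemma follows constructions of Millson \cite{Millson} and of Bergeron, Haglund, and Wise \cite{BHW}.

\begin{lemma}\label{lem:walls}
There exist a torsion-free congruence subgroup $\Gamma_0\subset\Gamma_{\mathcal O}$ and a $\Gamma_0$-invariant set $\mathcal V$ of spacelike vectors, whose hyperplanes $\Pi_v$, called \emph{walls}, form a locally finite family such that:
\begin{enumerate}[\rm (W1)]
\item any two hyperplanes at distance $2$ are separated by a wall at positive distance from both;
\item if $v\in\mathcal V$, $\gamma\in\Gamma_0$, and $\gamma v\neq v$, then $\Pi_v$ and $\Pi_{\gamma v}$ are separated by a wall none of whose $\Gamma_0$-translates meets $\Pi_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperplanes $\Pi_v$ with $v\in\mathcal O^{k+2}$ are dense among all hyperplanes. Separation at positive distance is an open condition, and the pairs in (W1) form a compact set modulo $\Gamma_{\mathcal O}$. So (W1) holds for a finite union $\mathcal V\subset\mathcal O^{k+2}$ of $\Gamma_{\mathcal O}$-orbits. The Galois conjugates of the vectors in $\mathcal V$ are bounded, and a subset of $\mathcal O$ that is bounded in both real embeddings is finite. This gives local finiteness.

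The distance between $\Pi_v$ and $\Pi_w$ is determined by $\langle v,w\rangle^2/(\langle v,v\rangle\langle w,w\rangle)$, and it is at most $2$ exactly when this ratio is at most $\cosh^22$. For such pairs $v,w\in\mathcal V$, the products $\langle v,w\rangle$ are bounded in both embeddings, so they form a finite set. Choose an integer modulo which its elements are distinct, and a torsion-free congruence subgroup $\Gamma_0$ that is trivial modulo that integer. Then, for $\gamma\in\Gamma_0$,
\begin{equation}\label{eq:cong}
\dist(\Pi_v,\Pi_w)\leq2\ \text{ and }\ \dist(\Pi_v,\Pi_{\gamma w})\leq2\quad\Longrightarrow\quad\langle v,\gamma w\rangle=\langle v,w\rangle.
\end{equation}
If $\dist(\Pi_v,\Pi_{\gamma v})\leq2$, then $v-\gamma v$ is isotropic by \eqref{eq:cong}, so $\gamma v=v$. Otherwise, apply (W1) to $\Pi_v$ and to the hyperplane at distance $2$ from it that meets the common perpendicular of $\Pi_v$ and $\Pi_{\gamma v}$ orthogonally. We get a wall $\Pi_w$ separating $\Pi_v$ from $\Pi_{\gamma v}$, with $0<\dist(\Pi_v,\Pi_w)\leq2$. By \eqref{eq:cong}, every $\Gamma_0$-translate of $\Pi_w$ within distance $2$ of $\Pi_v$ is at this same positive distance.
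\end{proof}

A finite index subgroup $\Gamma\subset\Gamma_0$ has finitely many orbits in $\mathcal V$. Each orbit $O$ defines the intersection number
\[
\omega_O(\gamma)=\tfrac12\sum_{w\in O}\big(\sgn\langle w,\gamma y\rangle-\sgn\langle w,y\rangle\big),
\]
where $y$ is any point off the walls of $O$. This is independent of $y$, and is a homomorphism $\Gamma\to\Z$. The following is a version of Agol's RFRS towers \cite{Agol}.

\begin{lemma}\label{lem:tower}
Let $\Gamma_0\supset\Gamma_1\supset\cdots$ be finite index subgroups such that $1\notin\omega_O(\Gamma_{i+1})$ for every $i$ and every $\Gamma_i$-orbit $O\subset\mathcal V$. Then the injectivity radius of $\Hr^{k+1}/\Gamma_i$ tends to infinity.
\end{lemma}

\begin{proof}
Fix $R>0$. For a geodesic segment of length $\leq R$, let $V\subset\mathcal V$ be the set of vectors whose walls meet it transversally. Then $|V|\leq L$, with $L$ depending only on $R$. We claim that, if two elements of $V$ are $\Gamma_i$-equivalent, then $V$ meets more $\Gamma_{i+1}$-orbits than $\Gamma_i$-orbits.

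Among the $\Gamma_i$-equivalent pairs $v\neq v'$ in $V$, choose one whose crossing points $y,y'$ are closest. Let $\Pi_w$ be given by (W2), and $O=\Gamma_iw$. The walls of $O$ miss $\Pi_v$ and $\Pi_{v'}$. By minimality, $w$ is the only element of $O$ whose wall crosses the segment between $y$ and $y'$. If $\gamma\in\Gamma_i$ and $\gamma v=v'$, then $\gamma y$ and $y'$ both lie on $\Pi_{v'}$, so no wall of $O$ separates them. Hence $\omega_O(\gamma)=\pm1$ and $\gamma\notin\Gamma_{i+1}$, proving the claim.

So, for $i\geq L$, the elements of any such $V$ are pairwise inequivalent under $\Gamma_i$. Suppose that $\gamma\in\Gamma_i\setminus\{1\}$ has translation length $\leq R$. By (W1), some wall $\Pi_v$ crosses its axis transversally, say at $y$. Then $v\neq\gamma v$ both belong to the set $V$ of the segment $[y,\gamma y]$, so $i<L$.
\end{proof}

Given a homomorphism $\omega\colon\Gamma\to\Z$ and $\theta\in\R$, let $\Delta_{\theta\omega}$ be the Laplacian on functions $\phi$ on $\Hr^{k+1}$ such that $\phi(\gamma y)=e^{i\theta\omega(\gamma)}\phi(y)$ for all $\gamma\in\Gamma$. Choose a smooth function $\tau$ with $\tau(\gamma y)=\tau(y)+\omega(\gamma)$. Conjugation by $e^{i\theta\tau}$ turns $\Delta_{\theta\omega}$ into an analytic family of elliptic operators on $\Hr^{k+1}/\Gamma$.

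\begin{proposition}\label{prop:crossing}
Let $E\subset(0,\infty)\setminus\mathcal A_k$ be finite, and $\lambda_*\in E$. There exist a finite index subgroup $\Gamma\subset\Gamma_0$, a homomorphism $\omega\colon\Gamma\to\Z$, and $\theta_1\in\R$, such that the operators $\Delta_{\theta\omega}$ with $\theta=0$ and $\theta=\theta_1$ have no eigenvalue in $E$, and have different numbers of eigenvalues below $\lambda_*$.
\end{proposition}

\begin{proof}
Suppose not. Call $\Gamma$ \emph{good} if the spectrum of $\Hr^{k+1}/\Gamma$ misses $E$, and let $\mathcal N(\Gamma)\geq1$ be the number of its eigenvalues below $\lambda_*$, with multiplicity. By Theorem~\ref{thm:BC}, $\Gamma_0$ is good.

If $\Gamma$ is good and $\omega\neq0$, the analytic Fredholm theorem shows that $\Spec(\Delta_{\theta\omega})$ meets $E$ for only finitely many $\theta\in\R/2\pi\Z$, all nonzero. For a large prime $q$, none of them lies in $\frac{2\pi}q\Z$, and $\Gamma'=\omega^{-1}(q\Z)$ has index $q$. The spectrum of $\Hr^{k+1}/\Gamma'$ is the union of those of $\Delta_{\theta\omega}$ for $\theta=0,\frac{2\pi}q,\dots,\frac{2\pi(q-1)}q$. So $\Gamma'$ is good and, by our supposition, $\mathcal N(\Gamma')=q\,\mathcal N(\Gamma)$.

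Given a good $\Gamma_i$, apply this successively to the restrictions of the finitely many nonzero $\omega_O$, and call the resulting subgroup $\Gamma_{i+1}$. We obtain a tower as in Lemma~\ref{lem:tower}, along which $\mathcal N(\Gamma_i)/\Vol(\Hr^{k+1}/\Gamma_i)$ is a positive constant.

This contradicts the limit multiplicity property of DeGeorge and Wallach \cite{DW}. Indeed, $\mathcal N(\Gamma_i)\leq e^{s\lambda_*}\operatorname{tr}e^{-s\Delta}$ for all $s>0$. Since the injectivity radius diverges,
\[
\limsup_{i\to\infty}\frac{\mathcal N(\Gamma_i)}{\Vol(\Hr^{k+1}/\Gamma_i)}\leq e^{s\lambda_*}h_s(y,y)\leq Ke^{s(\lambda_*-k^2/4)},\qquad s\geq1,
\]
where $h_s$ is the heat kernel of $\Hr^{k+1}$. As $\lambda_*<k^2/4$, the right side tends to $0$ when $s\to\infty$.
\end{proof}

\subsection{Bifurcation in the holonomy}
Set $j=2k-n$, so that $pab=\frac1{16}n(n+4)j(j+4)>4$. The linearization of $Pu=ab\,u^p$ at $u=1$ is $J=P-pab$. Let $A_\ell=\ell+\frac{m-1}2$. By \eqref{eq:factor}, $J$ multiplies the product of a spherical harmonic of degree $\ell$ and a $\lambda$-eigenfunction of $\Delta_\Hr$ by
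\[
J_\ell(\lambda)=\big(\lambda-\tfrac{k^2}4+A_\ell^2+1\big)^2-4A_\ell^2-pab.
\]
Equivalently, with $X=2(A_\ell+\nu)$ and $Y=2|A_\ell-\nu|$,
\begin{equation}\label{eq:XY}
16\,J_\ell\big(\tfrac{k^2}4-\nu^2\big)=(X^2-4)(Y^2-4)-n(n+4)j(j+4).
\end{equation}
The smaller root of $J_\ell$ decreases with $\ell$, and is negative because $J_0(0)=(1-p)ab<0$. Thus, for $\lambda\geq0$, the sign of $J_\ell(\lambda)$ is that of $\lambda-\lambda_\ell$, where
\[
\lambda_\ell=\tfrac{k^2}4-A_\ell^2-1+\sqrt{4A_\ell^2+pab}.
\]
Since $pab>4$, this sequence decreases to $-\infty$. Also $\lambda_1>0$, because $\ell=1$ and $\nu=k/2$ give $(X,Y)=(n,j)$ in \eqref{eq:XY}.

\begin{definition}\label{def:nonres}
A pair $(n,k)$ with $\frac n2<k\leq n-2$ is \emph{resonant} if $\lambda_\ell\in\mathcal A_k$ for some $\ell\geq0$, and \emph{nonresonant} otherwise.
\end{definition}

\begin{proposition}\label{prop:bif}
If $(n,k)$ is nonresonant, then $\Ss^n\setminus\Ss^k$ has a continuum of pairwise nonhomothetic periodic conformally round metrics with constant positive $Q$-curvature.
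\end{proposition}

\begin{proof}
Let $\ell_*\geq1$ be the largest $\ell$ with $\lambda_\ell>0$. As $0\in\mathcal A_k$, we have $\lambda_\ell<0$ for $\ell>\ell_*$. Apply Proposition~\ref{prop:crossing} with $E=\{\lambda_0,\dots,\lambda_{\ell_*}\}$ and $\lambda_*=\lambda_{\ell_*}$, and set $\Sigma=\Hr^{k+1}/\Gamma$. Denote by $R_\alpha$ the rotation of $\Ss^m$ by the angle $\alpha$ in the $(x_1,x_2)$-plane. Let $M_\theta$ be the quotient of $\Ss^m\times\Hr^{k+1}$ by the free, isometric, cocompact action
\[
\gamma\cdot(x,y)=\big(R_{\theta\omega(\gamma)/\ell_*}x,\gamma y\big),\qquad\gamma\in\Gamma.
\]
The map $(x,y)\mapsto(R_{\theta\tau(y)/\ell_*}x,y)$ induces a diffeomorphism $\Ss^m\times\Sigma\to M_\theta$ commuting with the rotations $R_\alpha$. The pullback metrics depend analytically on $\theta$ and share one volume form. Let $P_\theta$ be their Paneitz operators. We study
\begin{equation}\label{eq:theta}
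P_\theta u-ab\,u^p=0
\end{equation}
near $u=1$, in H\"older spaces of functions invariant under $R_{2\pi/\ell_*}$. The left side is an analytic family of elliptic $L^2$-gradient maps that vanish at $u=1$.

Decompose the spherical harmonics of degree $\ell$ into weight spaces for the rotations $R_\alpha$. The weights have absolute value at most $\ell$, and invariance selects the multiples of $\ell_*$. There are three kinds of components:
\begin{itemize}
\item In degrees $\ell>\ell_*$, the operator $J$ is positive.
\item In weight $0$ and degrees $\ell\leq\ell_*$, it acts as $J_\ell(\Delta_\Sigma)$. This is independent of $\theta$, and invertible since $\Spec(\Delta_\Sigma)$ misses $E$.
\item On the two remaining harmonics $(x_1\pm ix_2)^{\ell_*}$, it acts as the complex conjugate operators $J_{\ell_*}(\Delta_{\mp\theta\omega})$.
\end{itemize}
So the Morse index of $u=1$ is a constant plus twice the number of eigenvalues of $\Delta_{\theta\omega}$ below $\lambda_*$. At $\theta=0$ and $\theta=\theta_1$, this solution is nondegenerate and its indices differ. By analyticity, it is degenerate for only finitely many $\theta$ in between, and the index jumps at one of them, say $\theta_*$.

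For gradient maps, a jump of the Morse index at an isolated degeneracy implies bifurcation \cite[Thm.~II.7.3]{Kie}. That is, $(\theta_*,1)$ is a limit of solutions of \eqref{eq:theta} with $u\not\equiv1$. Lyapunov--Schmidt reduction identifies the solutions near $(\theta_*,1)$ with a real analytic subset of a finite-dimensional space, in which those with $u\not\equiv1$ form a semianalytic set. The Curve Selection Lemma \cite{Loj} gives a continuous curve of solutions that starts at $(\theta_*,1)$ and has $u\not\equiv1$ afterwards. Along it, $\|u-1\|_\infty$ takes all small positive values. The lifts to $\Ss^m\times\Hr^{k+1}$ are periodic and represent a continuum of congruence classes, so Lemma~\ref{lem:count} applies.
\end{proof}

Theorem~\ref{thm:C}(iii) follows from Proposition~\ref{prop:bif} and Lemma~\ref{lem:arith} below.

\appendix
\section{Nonresonant dimensions}\label{app}

\begin{lemma}\label{lem:arith}
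Let $n$ be odd and $j=2k-n>0$. If $n>(j+3)(j+6)$, then $(n,k)$ is nonresonant. Among the pairs with $n\leq T$ odd and $\frac12<\frac kn<2-\sqrt2$, the proportion of resonant ones tends to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We may assume $m\geq4$. Write $B(X,Y)=(X^2-4)(Y^2-4)$, $X_0=n+2$, and $Y_0=j+2$, so that $B(X_0,Y_0)=n(n+4)j(j+4)$. By \eqref{eq:XY} with $\ell=0$ and $\nu=\frac12$, all the $\lambda_\ell$ lie below $\frac{k^2-1}4$ if
\begin{equation}\label{eq:edge}
B(m,m-2)>B(X_0,Y_0).
\end{equation}
If $\lambda_\ell=i(k-i)$ with $0\leq i<\frac k2$, then \eqref{eq:XY} with $\nu=\frac k2-i$ gives odd integers $X\geq Y\geq3$ such that
\begin{equation}\label{eq:dioph}
B(X,Y)=B(X_0,Y_0),\qquad X+Y\geq n-j-4,\qquad X-Y\leq n+j.
\end{equation}
Here we used that $\{X+Y,X-Y\}=\{4A_\ell,4\nu\}$. Moreover, $(X,Y)\neq(X_0,Y_0)$, since otherwise $4\nu=X_0\pm Y_0$, that is, $i=-1$ or $i=\frac j2\notin\Z$. In particular, $Y\neq j+2$.

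Assume $n>(j+3)(j+6)$. If $Y\leq j$, then $X\leq n+2j$, and $n\geq j^2+j$ gives
\[
B(X,Y)<(n+2j)^2j^2\leq n^2j(j+4)<B(X_0,Y_0).
\]
If $X\geq Y\geq j+4$ and $X+Y\geq n-j-4$, then, since $\log(x^2-4)$ is increasing and concave,
\[
B(X,Y)\geq B(n-2j-8,j+4)=(n-2j-10)(j+2)\cdot(n-2j-6)(j+6).
\]
The two products on the right exceed $(n+4)j$ and $n(j+4)$, respectively, so $B(X,Y)>B(X_0,Y_0)$. This excludes \eqref{eq:dioph}. Applied to $(X,Y)=(m,m-2)$, it also proves \eqref{eq:edge}.

For the second statement, there are at least $cT^2$ pairs. Discard the $O(\varepsilon T^2+T)$ pairs with $n\leq\varepsilon T$, or with $\frac kn$ within $\varepsilon$ of an endpoint. Since $(1-x)^2>2x-1$ for $x<2-\sqrt2$, the remaining pairs satisfy \eqref{eq:edge} when $T$ is large.

Suppose \eqref{eq:dioph} holds, so that $X,Y=O(T)$, and set $h=XY-X_0Y_0$. The equation in \eqref{eq:dioph} reads
\[
h(XY+X_0Y_0)=4(X^2+Y^2-X_0^2-Y_0^2).
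\]
Thus $|h|$ is bounded in terms of $\varepsilon$. Also $h\neq0$, because $(X,Y)\neq(X_0,Y_0)$. With $e=\sgn h$, completing squares gives
\[
\big(4X_0+e(|h|+4)Y_0\big)^2-16(X+eY)^2=(h^2+8|h|)(Y_0^2-4).
\]
For fixed $h$ and $Y_0$, the right side is a positive integer of size $O_\varepsilon(T^2)$. By the divisor bound, it is a difference of two squares in $O_\varepsilon(T^{1/2})$ ways, which bounds the number of possible $X_0$. So $O_\varepsilon(T^{3/2})$ of the remaining pairs are resonant. Let $T\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\end{document}
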